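\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rk}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Def}[Lem]{Definition}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title[Finitary groups and iterated homotopy fixed points]{Finitary profinite groups and\\ iterated homotopy fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a closed normal subgroup of a profinite group $K$ and let $X$ be a discrete $K$-spectrum. Davis proved that if $K$ has finite virtual cohomological dimension, then $X^{hH}$ is a delta-discrete $K/H$-spectrum whose homotopy fixed points are $X^{hK}$. We find out how far this extends. Call a profinite group finitary if its homotopy fixed point functor preserves wedges. We prove the theorem whenever $K$ has a finitary open subgroup, a condition met by many groups of infinite virtual cohomological dimension, and we show that $X^{hH}$ is then a continuous $K/H$-spectrum. Conversely, if $H$ is second countable and has no finitary open subgroup, then for every infinite profinite group $Q$ there is a discrete $(H\times Q)$-spectrum $X$ such that $X^{hH}$ is neither delta-discrete nor continuous. For second countable $K$, a relative condition characterizes the pairs $(K,H)$ for which the theorem holds with coefficients. Finally, for arbitrary $K$ and $H$, the spectrum $X^{hH}$ is a filtered colimit of continuous $K/H$-spectra, and homotopy fixed points formed from this presentation are transitive.
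\end{abstract}

\maketitle

\section{Introduction}

For a profinite group $G$, let $\Spt_G$ be the model category of discrete $G$-spectra of \cite{cts}. Its weak equivalences are detected on underlying spectra, and $X^{hG}$ denotes the fixed points of a fibrant replacement $X_{fG}$. Throughout this paper, $H$ is a closed normal subgroup of a profinite group $K$, and $Q=K/H$. Given a discrete $K$-spectrum $X$, the iteration problem asks whether $Q$ acts continuously on $X^{hH}$, in such a way that
\[(X^{hH})^{hQ}\simeq X^{hK}.\]

Two meanings of ``continuously'' will concern us. A \emph{continuous} $G$-spectrum \cite{cts} is the homotopy limit of a given tower of discrete $G$-spectra. A \emph{delta-discrete} $G$-spectrum \cite{delta} is the homotopy limit of a given cosimplicial discrete $G$-spectrum. In both cases the terms are taken to be fibrant as spectra, and homotopy fixed points are obtained by applying $(-)^{hG}$ termwise before taking the homotopy limit. We write $(-)^{hG}$ for both operations; the second is denoted $(-)^{h_\delta G}$ in \cite{delta}. A discrete $G$-spectrum is regarded as a constant diagram.

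When $K$ has finite cohomological dimension, Behrens and Davis \cite[Corollary 3.5.6]{joint} solved the iteration problem by showing that $X^{hH}$ is a discrete $Q$-spectrum. An example of Wieland \cite[Appendix A]{iterated} shows that discreteness already fails for $K=\Z/p\times\Z_\ell$, with $p$ and $\ell$ distinct primes. Whether $X^{hH}$ must be a continuous $Q$-spectrum is asked in \cite[Sections 1 and 3]{iterated} and left open in \cite{delta}, even when $K$ has finite virtual cohomological dimension (finite vcd).

The closest predecessor of our work is the main theorem of \cite{delta}. It says that if $K$ has finite vcd, then $X^{hH}$ is a delta-discrete $Q$-spectrum with homotopy fixed points $X^{hK}$, and that the same holds when $X$ is itself delta-discrete \cite[Lemma 2.8, Theorems 2.9 and 5.4]{delta}. For general groups, \cite[Theorem 6.3]{delta} obtains transitivity after replacing $X^{hH}$ by the totalization of a cochain construction. That totalization can differ from $X^{hH}$ (Remark \ref{rho}).

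There are also iteration theorems in other settings. Fausk \cite[Proposition 11.5]{fausk} proves one for pro-spectra in a Postnikov model structure. Davis and Quick \cite{DQ} treat profinite spectra, assuming that $Q$ has finite vcd and that the Postnikov sections satisfy a finiteness condition. The homotopy theory of $\Spt_G$ has since been studied, in the language of hypercomplete sheaves, by Clausen and Mathew \cite[Section 4.1]{CM} for groups of finite vcd, and by Fuhrmann \cite{fuhrmann}, who identifies it with a category of Borel complete $G$-spectra.

It is natural to hope that the theorem of \cite{delta} holds for every profinite group. We will see that it does not, and that the dividing line is given by the following condition, which is weaker than finite vcd.

\begin{Def}\label{finitary}
The pair $(K,H)$ is \emph{finitary} if the functor
\[\Theta(Z)=\colim_{H\leq V\leq_o K}Z^{hV}\]
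from discrete $K$-spectra to spectra preserves wedges, up to equivalence. Here $V$ runs over the open subgroups that contain $H$. The pair is \emph{virtually finitary} if $(U,U\cap H)$ is finitary for some open subgroup $U$ of $K$. A group $G$ is (virtually) finitary if the pair $(G,G)$ is. Thus $G$ is finitary when $(-)^{hG}$ preserves wedges.
\end{Def}

We will prove transitivity with coefficients. Smash products with towers and cosimplicial objects are formed termwise.

\begin{Def}\label{model}
Let $X$ be a delta-discrete or continuous $K$-spectrum. A \emph{model} for $X^{hH}$ is a delta-discrete or continuous $Q$-spectrum $Y$, together with an equivalence
\[(A\wedge Y)^{hQ}\simeq(A\wedge X)^{hK}\]
that is natural in the discrete $Q$-spectrum $A$.
\end{Def}

As explained in Section \ref{prelim}, suitable choices of $A$ give an equivalence $Y\simeq X^{hH}$ of $Q$-spectra and equivalences $Y^{hL/H}\simeq X^{hL}$ for all closed $L$ with $H\leq L\leq K$. So a model solves the iteration problem. Our results are as follows.

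\begin{itemize}
\item[(a)] If $(K,H)$ is virtually finitary, then $X^{hH}$ has a model, which is functorial in $X$ and may be taken to be continuous. The hypothesis holds whenever some continuous homomorphism from $K$ to a virtually finitary group is injective on $H$. In particular, it holds if $K$ is virtually finitary, and it holds for $K=H\times Q$ with $H$ virtually finitary and $Q$ arbitrary.
\item[(b)] Being finitary is equivalent to a nilpotence condition on Euler classes. It holds for every group whose cohomological dimension at each prime is finite, with no uniform bound required. It also holds for some pro-$p$ groups of infinite vcd.
\item[(c)] If $K$ is second countable and $(K,H)$ is not virtually finitary, then there is a discrete $K$-spectrum $X$ for which $X^{hH}$ has no model. This can happen with $H\cong\Z_p$.
\item[(d)] If $H$ is virtually finitary, then for every $K$ the $Q$-spectrum $X^{hH}$ is equivalent to a delta-discrete one. If $H$ is second countable and not virtually finitary, then this fails for $K=H\times Q$, for every infinite $Q$.
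\item[(e)] For arbitrary $K$, $H$, and $X$, there is a directed system of continuous $Q$-spectra $Y_\lambda$, functorial in $X$, with
\[\colim_\lambda Y_\lambda\simeq X^{hH}\qquad\text{and}\qquad\colim_\lambda\,(Y_\lambda)^{hL/H}\simeq X^{hL}\]
for all closed $L$ with $H\leq L\leq K$.
\end{itemize}

Statement (a) is Theorem \ref{main} together with Corollary \ref{hereditarycor}, and (b) is proved in Section \ref{euler}. For (c), see Theorem \ref{nomodel} and Example \ref{badpair}. The two halves of (d) are Theorems \ref{underlying} and \ref{notdelta}, and (e) is Theorem \ref{general}.

It follows that a second countable group $G$ is virtually finitary if and only if the conclusion of Davis's theorem holds for all pairs of closed subgroups $H\vartriangleleft K$ of $G\times\Z_p$ (Theorem \ref{equivalent}). For instance, the conclusion holds for $\prod_p(\Z_p)^p$ and fails for $\widehat{\Z}^\times$, although both groups have infinite vcd. Also, the question from \cite{iterated} has a positive answer for all groups of finite vcd, including Wieland's, and a negative answer in general. By (d), the colimit in (e) cannot be omitted.

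Our negative results have three limitations. They assume second countability. They concern towers and cosimplicial objects, and not the arbitrary cofiltered diagrams allowed in \cite{joint}. Lastly, (c) excludes models, but does not exclude a solution of the iteration problem that is incompatible with coefficients.

Several of our methods adapt earlier ideas. The use of Euler classes and nilpotence follows Mathew, Naumann, and Noel \cite{MNN}, and Clausen and Mathew \cite{CM}. The spectrum in the negative half of (d) is a doubly indexed relative of Wieland's example, and the argument is modeled on Chase's analysis of maps from products to direct sums \cite{chase}. The construction in (e) is in the spirit of Verdier's hypercovering theorem (see \cite{DHI}).

\section{Delta-discrete $G$-spectra and continuous $G$-spectra}\label{prelim}

We work in the stable $\infty$-category $\Sp_G$ presented by $\Spt_G$, so all limits and colimits are homotopy limits and colimits. This is the $\infty$-category of hypercomplete sheaves of spectra on the site of finite discrete $G$-sets (\cite[Section 3]{cts}, \cite[Section 4.1]{CM}). Every small diagram in $\Sp_G$ is represented by a diagram of fibrant objects in $\Spt_G$ \cite[Proposition 1.3.4.25]{HA}.

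Let $\Sph$ be the sphere spectrum with trivial action, and let $uX$ be the underlying spectrum of $X$. For a profinite $G$-set $S$, let $C(S)=\Map_c(S,\Sph)$ be the discrete $G$-spectrum of continuous maps. A map in $\Sp_G$ \emph{vanishes on} a closed subgroup $L$ if its restriction to $\Sp_L$ is null. We use the following standard facts; for the first three, see \cite[Sections 2 and 3]{joint}.

\begin{itemize}
\item[(F1)] $\Sp_G$ is presentable, its smash product preserves colimits in each variable, and $X^{hG}$ is the spectrum of maps $\Sph\to X$. Restriction $f^*$ along a continuous homomorphism $f$ preserves smash products and colimits, and has a right adjoint $f_*$. The functor $u$ detects equivalences. If $S$ is finite, then $S_+$ is dualizable, with dual $C(S)$.
\item[(F2)] Let $i\colon L\to G$ be the inclusion of a closed subgroup. Then $i_*$ is continuous coinduction. Its underlying spectrum is $\Map_c(G/L,-)$, so it preserves colimits. Also $i_*i^*X\simeq C(G/L)\wedge X$, and hence
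\[X^{hL}\simeq(C(G/L)\wedge X)^{hG}.\]
\item[(F3)] $uX\simeq\colim_UX^{hU}$, where $U$ runs over the open normal subgroups. Hence the objects $G/U_+$ generate $\Sp_G$ under colimits and desuspensions. Also, if $\pi_0uX=0$, then every map $\Sph\to X$ vanishes on an open subgroup.
\item[(F4)] Suppose that there is a $d$ with $H^s_c(U;\pi_tX)=0$ for all $s>d$, all $t$, and all open normal $U$. Then the map
\[\rho\colon X^{hG}\to\lim_{[n]\in\Delta}(C(G^{n+1})\wedge X)^{hG}\]
is an equivalence \cite[Theorem 6.2]{delta}. Hence there is a strongly convergent spectral sequence $H^s_c(G;\pi_tX)\Rightarrow\pi_{t-s}X^{hG}$.
\end{itemize}

By (F2), right translation on $K/H$ gives $X^{hH}$ an action of the abstract group $Q$, for any $K$ and $H$. This is the action that we always use. When $K=H\times Q$, it is the action induced by the $H$-equivariant automorphisms of $X$ that come from $Q$. If $Y$ is a model for $X^{hH}$, then taking $A=C(K/L)$ gives $Y^{hL/H}\simeq X^{hL}$. For $L=H$, naturality in $A$ makes this an equivalence $Y\simeq X^{hH}$ of $Q$-spectra.

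The two notions of continuity turn out to be interchangeable. The attempt in \cite[Section 3]{iterated} to pass from one to the other uses a cosimplicial replacement, which introduces infinite products. These are avoided by taking partial totalizations of the cosimplicial object itself.

\begin{Lem}\label{towers}
Each delta-discrete $G$-spectrum determines a continuous $G$-spectrum, and conversely. The correspondence is functorial. It preserves underlying $G$-spectra and the functors $(A\wedge-)^{hL}$, for $A\in\Sp_G$ and $L$ closed in $G$.
\end{Lem}

\begin{proof}
Send $Y^\bullet$ to the tower $\Tot_nY^\bullet=\lim_{\Delta_{\leq n}}Y^\bullet$ in $\Sp_G$. By the stable Dold--Kan correspondence, this is an equivalence from cosimplicial objects to towers \cite[Theorem 1.2.4.1]{HA}. Each $\Tot_n$ can be computed as the limit of a punctured cube \cite[Lemma 1.2.4.17]{HA}, so it commutes with exact functors. Thus $\lim_nF(\Tot_nY^\bullet)\simeq\lim_\Delta F(Y^\bullet)$ for every exact functor $F$ to spectra or to $G$-spectra.
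\end{proof}

Let $q\colon K\to Q$ be the quotient map; we suppress $q^*$ from the notation. The functor $q_*$ is represented by $Z\mapsto(Z_{fK})^H$. For open $V\geq H$ we have $(q_*Z)^{hV/H}\simeq Z^{hV}$, so $uq_*\simeq\Theta$ by (F3). Therefore $(K,H)$ is finitary exactly when $q_*$ preserves colimits. For $A\in\Sp_Q$ and $Z\in\Sp_K$, there is a projection map
\[\pi(A,Z)\colon A\wedge q_*Z\to q_*(A\wedge Z).\]

\begin{Lem}\label{projection}
Let $A\in\Sp_Q$ and $Z\in\Sp_K$.
\begin{enumerate}
\item[(i)] If $A$ is dualizable, then $\pi(A,Z)$ is an equivalence.
\item[(ii)] If $N$ is a closed normal subgroup of $K$ and $(N,N\cap H)$ is finitary, then $\pi(A,C(K/N)\wedge Z)$ is an equivalence.
\item[(iii)] Let $U$ run over the open normal subgroups of $K$. Then the functor $Z\mapsto\colim_Uq_*(C(K/U)\wedge Z)$ preserves colimits, and the map $\colim_U\pi(A,C(K/U)\wedge Z)$ is an equivalence.
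\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) holds for any adjunction whose left adjoint is symmetric monoidal. By (i) and (F3), the maps in (ii) and (iii) are equivalences as soon as their targets preserve colimits in $A$.

For (ii), factor the composite $N\xrightarrow{i}K\xrightarrow{q}Q$ as $N\xrightarrow{q'}q(N)\xrightarrow{j}Q$. Then $q_*(C(K/N)\wedge Z)\simeq j_*q'_*i^*Z$, and each of these three functors preserves colimits.

For (iii), let $V$ run over the open normal subgroups containing $H$. By (F2) and (F3),
\[\colim_U\Theta(C(K/U)\wedge Z)\simeq\colim_V\colim_U\,(C(K/V)\wedge Z)^{hU}\simeq u(C(Q)\wedge Z),\]
and the last expression preserves colimits in $Z$.
\end{proof}

\section{Finitary groups and the nilpotence of Euler classes}\label{euler}

For an open normal subgroup $U$ of $K$, define $E_U$ and its \emph{Euler class} $e_U$ by the cofiber sequence
\[K/U_+\longrightarrow\Sph\xrightarrow{\ e_U\ }E_U.\]
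The underlying spectrum of $E_U$ is a wedge of copies of $S^1$, and $e_U$ vanishes on $U$. The dual $J_U$ of $E_U$ is the fiber of the unit $\Sph\to C(K/U)$.

Given a sequence $\bU=(U_1,U_2,\dots)$ of open normal subgroups, put
\[E_n=E_{U_1}\wedge\dots\wedge E_{U_n},\qquad e_n=e_{U_1}\wedge\dots\wedge e_{U_n}\colon\Sph\to E_n,\]
and let $J_n$ be the dual of $E_n$, with $J_0=\Sph$. The Euler classes give maps $E_n\to E_{n+1}$. Since $E_n$ is $n$-connective, $\colim_nE_n=0$. Dually, there are fiber sequences
\[J_{n+1}\to J_n\to J_n\wedge C(K/U_{n+1}).\]

We will compare Euler classes by means of the following observation.
\begin{itemize}
\item[($*$)] Let $f\colon L\to K$ and $f'\colon L\to K'$ be continuous homomorphisms, and let $U$ and $U'$ be open normal subgroups of $K$ and $K'$ with $f^{-1}(U)\subseteq(f')^{-1}(U')$. Then $e_{U'}$ factors through $e_U$ in $\Sp_L$.
\end{itemize}
Indeed, every stabilizer in the $L$-set $K/U$ equals $f^{-1}(U)$, so there is an $L$-map $K/U\to K'/U'$.

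\begin{Def}
An exact functor $F\colon\Sp_K\to\Sp$ is \emph{effaceable} if, for every $B$, each element of $\pi_*F(B)$ maps to zero in $\pi_*F(C(K/U)\wedge B)$ for some open normal subgroup $U$.
\end{Def}

\begin{Thm}\label{criterion}
The pair $(K,H)$ is finitary if and only if, for every sequence $\bU$, some $e_n$ vanishes on an open subgroup that contains $H$. In particular, $K$ is finitary if and only if, for every $\bU$, some $e_n$ is null.
\end{Thm}

\begin{proof}
If the exact functor $\Theta$ preserves wedges, it preserves all colimits. Then $\colim_n\Theta(E_n)=0$, so some $e_n$ is zero in $\pi_0\Theta(E_n)=\colim_V\pi_0E_n^{hV}$.

Conversely, assume the vanishing condition, and let $\{Z_i\}$ be a family in $\Sp_K$. Let $F(B)$ be the cofiber of
\[\textstyle\bigvee_i\Theta(B\wedge Z_i)\to\Theta\bigl(B\wedge\bigvee_iZ_i\bigr).\]
By Lemma \ref{projection}(iii), $\colim_UF(C(K/U)\wedge B)=0$, so $F$ is effaceable.

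Let $z\in\pi_*F(\Sph)$. Choose $U_1$ so that $z$ maps to zero in $\pi_*F(C(K/U_1))$, and lift $z$ to $\pi_*F(J_1)$. Choose $U_2$ so that this lift maps to zero in $\pi_*F(J_1\wedge C(K/U_2))$, and lift it to $\pi_*F(J_2)$. Continuing, we get a sequence $\bU$ such that $z$ lifts to every $\pi_*F(J_n)$. Some $e_n$ vanishes on an open subgroup $V\geq H$, and then so does its dual $J_n\to\Sph$. The colimit defining $\Theta$ may be taken over subgroups of $V$, so $F$ factors through restriction to $V$. Hence $z=0$. Thus $F(\Sph)=0$, as required.
\end{proof}

\begin{Lem}\label{hereditary}
Let $H'$ be a closed normal subgroup of $K'$, and let $f\colon K'\to K$ be a continuous homomorphism that maps $H'$ injectively into $H$. If $(K,H)$ is finitary, or virtually finitary, then so is $(K',H')$.
\end{Lem}

\begin{proof}
Suppose that $(K,H)$ is finitary, and let $U'_1,U'_2,\dots$ be open normal subgroups of $K'$, with Euler classes $e'_n$. Since $f$ embeds $H'$ in $K$, there are open normal subgroups $U_i$ of $K$ with $H'\cap f^{-1}(U_i)\subseteq U'_i$. By compactness, there are open subgroups $V_i\geq H'$ with $V_i\cap f^{-1}(U_i)\subseteq U'_i$. Choose $n$ and an open $V\geq H$ such that the class $e_n$ of the sequence $(U_i)$ vanishes on $V$. By ($*$), $e'_n$ vanishes on $f^{-1}(V)\cap V_1\cap\dots\cap V_n$. So $(K',H')$ is finitary.

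For the virtual statement, apply this to $f^{-1}(U)\to U$, where $(U,U\cap H)$ is finitary.
\end{proof}

\begin{Cor}\label{hereditarycor}
If some continuous homomorphism from $K$ to a (virtually) finitary group is injective on $H$, then $(K,H)$ is (virtually) finitary. In particular, closed subgroups of (virtually) finitary groups are (virtually) finitary.
\end{Cor}

We turn to examples. Let $\mathrm{cd}_p$ denote cohomological dimension at the prime $p$.

\begin{Thm}\label{primewise}
If $\mathrm{cd}_p(G)<\infty$ for every prime $p$, then $G$ is finitary. In particular, groups of finite vcd are virtually finitary, and $\prod_p(\Z_p)^p$ is a finitary group of infinite vcd.
\end{Thm}

\begin{proof}
Given $\bU$, let $m=[G:U_1]$, and choose $d$ with $\mathrm{cd}_p(G)\leq d$ for all $p$ dividing $m$. Since $m$ is invertible on $E_{U_1}[1/m]$, we have
\[\pi_0(E_{U_1}[1/m])^{hG/U_1}=(\pi_0E_{U_1}[1/m])^{G/U_1}=0.\]
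So $e_{U_1}$, and therefore each $e_n$, becomes null after inverting $m$. Hence $e_n$ lifts to the fiber $T_n$ of $E_n\to E_n[1/m]$. This fiber is $(n-1)$-connective, and every element of its homotopy groups is killed by a power of $m$. By (F4), $\pi_0T_n^{hG}=0$ for $n=d+2$.
\end{proof}

\begin{Ex}\label{freeproduct}
The condition of Theorem \ref{primewise} is not necessary. Let $G_m$ be the free pro-$p$ product of $\Z_p,(\Z_p)^2,\dots,(\Z_p)^m$, and let $G=\lim_mG_m$, formed along the retractions that kill the last factor. Since $G$ contains every $(\Z_p)^m$, all of its open subgroups have infinite $\mathrm{cd}_p$. We claim that $G$ is finitary.

Given $\bU$, choose $m\geq1$ so that $U_1$ is pulled back from $G_m$, and put $n=m+4$. Choose $l\geq m$ so that $U_1,\dots,U_n$ are pulled back from $G_l=G_m\amalg G'$, where $G'$ is the free product of the remaining factors. It suffices to show that $e_n$ is null over $G_l$. The restriction map
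\[H^s_c(G_l;M)\to H^s_c(G_m;M)\oplus H^s_c(G';M)\]
is bijective for $s\geq2$ and $M$ torsion \cite[Section IV.1]{NSW}. By the long exact sequences for $M_{\mathrm{tors}}\to M$ and $M/M_{\mathrm{tors}}\to M\otimes\mathbb{Q}$, it is bijective for $s\geq4$ and all discrete $M$. As $E_n$ is $5$-connective, the spectral sequences of (F4) are isomorphic at $E_2$ in total degrees $\leq1$. Hence
\[\pi_0E_n^{hG_l}\cong\pi_0E_n^{hG_m}\oplus\pi_0E_n^{hG'}.\]
The first summand is zero, because $H^s_c(G_m;-)=0$ for $s>m+1$. Also, $e_n$ vanishes on $G'$, because $G'$ lies in the image of $U_1$. This proves the claim.
\end{Ex}

Torsion is one obstruction to being finitary.

\begin{Lem}\label{torsion}
Let $W$ be an open normal subgroup of $K$, and let $g\notin W$ have prime power order. Then no smash power of $e_W$ vanishes on $P=\langle g\rangle$.
\end{Lem}

\begin{proof}
Choose a nontrivial complex character $\chi$ of $P$ that is trivial on $P\cap W$. There is a $P$-map from $K/W$ to the unit circle of $\chi$, so the inclusion $S^0\to S^\chi$ factors through $e_W$. If the $n$th power of $e_W$ vanished on $P$, then the Euler class $(1-\chi)^n$ would be zero in $KU^0(BP)$. But the representation ring of $P$ has no nonzero nilpotent elements, and it embeds in $KU^0(BP)$ because $P$ has prime power order \cite{atiyah}.
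\end{proof}

\begin{Ex}\label{badgroups}
By Lemma \ref{torsion} and Theorem \ref{criterion}, finitary groups are torsion-free. Hence $\prod_{\mathbb{N}}\Z/p$ and $\prod_{p\text{ odd}}\Z_p^\times$ are not virtually finitary.

The torsion-free group $G=\prod_{\mathbb{N}}\Z_p$ is not virtually finitary either. Let $x_i\in H^1_c(G;\mathbb{F}_p)$ be the $i$th coordinate character, with kernel $U_i$. The map $x_i\colon\Sph\to\Sigma H\mathbb{F}_p$ factors through $e_{U_i}$. Since $x_1\cdots x_n\neq0$, no $e_n$ is null. So $G$ is not finitary, and every open subgroup of $G$ contains a copy of $G$.
\end{Ex}

\begin{Ex}\label{badpair}
Let $K=\prod_{i\geq1}\Z/p^i$, and let $H\cong\Z_p$ be topologically generated by $(1,1,\dots)$. Although $H$ is finitary, $(K,H)$ is not virtually finitary.

To see this, let $U$ be open in $K$. Choose $0\neq h\in U\cap H$ and an open subgroup $W\leq U$ with $h\notin W$. The truncations $(h_1,\dots,h_j,0,0,\dots)$ have $p$-power order and converge to $h$. So every open subgroup $V$ of $U$ that contains $U\cap H$ has an element of $p$-power order outside $W$. By Lemma \ref{torsion}, no power of $e_W$ vanishes on $V$.
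\end{Ex}

\section{Iterated homotopy fixed points for virtually finitary pairs}

Let $X$ be a delta-discrete $K$-spectrum, given by $X^\bullet$. For a closed normal subgroup $N$ of $K$, let $Y_N$ be the delta-discrete $Q$-spectrum given by
\[Y_N^n=q_*\bigl(C((K/N)^{n+1})\wedge X^n\bigr).\]
The cosimplicial structure is the diagonal one, and on the first factor it comes from the \v{C}ech nerve of $K/N$. If $N$ is open, we may take
\[Y^n_N=\Map\bigl((K/N)^{n+1},(X^n)_{fK}\bigr)^H.\]
The construction of \cite{delta} corresponds to $N=\{e\}$.

Suppose that $(N,N\cap H)$ is finitary. By Lemma \ref{projection}(ii) and the cofinality of the diagonal in $\Delta\times\Delta$, there is an equivalence
\begin{equation}\label{double}
(A\wedge Y_N)^{hQ}\simeq\lim_{[m]\in\Delta}\,\lim_{[n]\in\Delta}\bigl(C((K/N)^{n+1})\wedge A\wedge X^m\bigr)^{hK},
\end{equation}
natural in $A$ and $X$. The augmentation of the \v{C}ech nerve therefore gives a natural map
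\[\alpha_A\colon(A\wedge X)^{hK}\to(A\wedge Y_N)^{hQ}.\]

\begin{Thm}\label{main}
If $(K,H)$ is virtually finitary, then $X^{hH}$ has a model $Y$ that is functorial in $X$ and may be taken to be delta-discrete or continuous. In particular, $Y\simeq X^{hH}$ as $Q$-spectra, and $Y^{hL/H}\simeq X^{hL}$ for every closed $L$ with $H\leq L\leq K$.
\end{Thm}

\begin{proof}
By Lemma \ref{hereditary}, there is an open \emph{normal} subgroup $N$ with $(N,N\cap H)$ finitary. The \v{C}ech nerve of the finite set $K/N$ is contractible, so the augmentation $\colim_{[n]}(K/N)^{n+1}_+\to\Sph$ is an equivalence in $\Sp_K$. Mapping it into any $Z\in\Sp_K$ gives
\[Z^{hK}\simeq\lim_{[n]\in\Delta}\bigl(C((K/N)^{n+1})\wedge Z\bigr)^{hK}.\]
With $Z=A\wedge X^m$, formula \eqref{double} shows that $\alpha_A$ is an equivalence for all $A$. So $Y_N$ is a model, and Lemma \ref{towers} converts it into a continuous one.
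\end{proof}

If we only ask that $X^{hH}$ be delta-discrete, then a hypothesis on $H$ alone is enough.

\begin{Thm}\label{underlying}
Let $H$ be virtually finitary and let $K$ be arbitrary. Then the $Q$-spectrum $X^{hH}$ is equivalent to a delta-discrete $Q$-spectrum, and hence to a continuous one.
\end{Thm}

\begin{proof}
By Corollary \ref{hereditarycor}, there is an open normal subgroup $U$ of $K$ such that $N=U\cap H$ is finitary. For $A=C(Q)$, the map $\alpha_A$ is a map of $Q$-spectra $X^{hH}\to Y_N$. By \eqref{double} and (F2), it is an equivalence provided that
\[Z^{hH}\to\lim_{[n]\in\Delta}\bigl(C((K/N)^{n+1})\wedge Z\bigr)^{hH}\]
is an equivalence for every $Z\in\Sp_H$.

There are continuous $H$-maps $H/N\to K/N\to K/U\to H/N$. The last one exists because $H/N$ acts freely on the finite set $K/U$. Any two $H$-maps with the same source and target induce equivariantly homotopic maps of \v{C}ech nerves. So we may replace $K/N$ by the finite $H$-set $H/N$, and then the argument for Theorem \ref{main} applies.
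\end{proof}

\begin{Rk}\label{rho}
If $K$ has finite vcd, then the map $\rho$ of (F4) is an equivalence for every discrete $K$-spectrum \cite[Theorem 6.2]{delta}. By \eqref{double}, Davis's object $Y_{\{e\}}$ is then a model too.

That construction does not extend to any further second countable groups. Let $G$ have infinite vcd and a basis $U_1\supseteq U_2\supseteq\cdots$ of open normal subgroups. Using coinduction from $U_k$ and Shapiro's lemma, choose $0<d_1<d_2<\cdots$, discrete $G$-modules $M_k$, and classes $x_k\in H^{d_k}_c(G;M_k)$ with $x_k|_{U_k}\neq0$. For $X=\bigvee_k\Sigma^{d_k}HM_k$, the target of $\rho$ has $\pi_0=\prod_kH^{d_k}_c(G;M_k)$. The element $(x_k)$ is not in the image of $\rho$, because each class in $\pi_0X^{hG}$ vanishes on some $U_k$. This is a form of the familiar failure of Postnikov towers to converge (compare \cite[Example 2.1.30]{MV}).
\end{Rk}

\section{Homotopy fixed points that are not delta-discrete}

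Both converses use the following classes.

\begin{Lem}\label{classes}
Suppose that $K$ has a basis $U_1\supseteq U_2\supseteq\cdots$ of open normal subgroups and that $(K,H)$ is not virtually finitary. Then there are $1$-connective objects $E_{k,n}\in\Sp_K$, for $k,n\geq1$, and maps
\[\textstyle\epsilon_k\colon\Sph\to\bigvee_nE_{k,n}\]
such that no component $e_{k,n}\colon\Sph\to E_{k,n}$ of $\epsilon_k$ vanishes on $U_k\cap V$, for any open $V\geq H$.
\end{Lem}

\begin{proof}
Fix $k$, and apply Theorem \ref{criterion} to $(U_k,U_k\cap H)$. It gives a sequence of open normal subgroups of $U_k$ none of whose classes $e_n$ vanishes on any $U_k\cap V$. By ($*$), this remains true when we shrink the subgroups to make them normal in $K$ and form the Euler classes for $K$. Let $e_{k,n}\colon\Sph\to E_{k,n}$ be the resulting classes.

Let $\sigma$ be the endomorphism of $\bigvee_nE_{k,n}$ given by the maps $E_{k,n}\to E_{k,n+1}$. The cofiber of $1-\sigma$ is $\colim_nE_{k,n}=0$, so $1-\sigma$ is invertible. Put $\epsilon_k=(1-\sigma)^{-1}e_{k,1}$. Projecting the equation $(1-\sigma)\epsilon_k=e_{k,1}$ onto the summands shows inductively that the $n$th component of $\epsilon_k$ is $e_{k,n}$.
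\end{proof}

\begin{Thm}\label{nomodel}
Let $K$ be second countable. Then $X^{hH}$ has a model for every discrete $K$-spectrum $X$ if and only if $(K,H)$ is virtually finitary.
\end{Thm}

\begin{proof}
One direction is Theorem \ref{main}. For the other, suppose that the pair is not virtually finitary, and let $X=\bigvee_{k,n}E_{k,n}$. Assume that $X^{hH}$ has a model. By Lemma \ref{towers}, it is given by a tower $\{Y_j\}$. Write
\[\Phi(A)=(A\wedge X)^{hK},\qquad\Phi_j(A)=(A\wedge Y_j)^{hQ},\]
so that $\Phi\simeq\lim_j\Phi_j$.

For each $k$, we first construct a connective $B_k\in\Sp_Q$ and a class $a_k\in\pi_0\Phi(B_k)$ that maps to zero in $\pi_0\Phi_k(B_k)$ but does not vanish on $U_k$. Let $B=\bigvee_{n\geq1}\Sph$. Let $a\in\pi_0\Phi(B)$ be the composite of $\epsilon_k$ with the map that includes $E_{k,n}$ in the $n$th summand of $B\wedge X=\bigvee_nX$. The image of $a$ in
\[\textstyle\pi_0u(B\wedge Y_k)=\bigoplus_n\pi_0uY_k\]
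is supported on the indices $n<m$, for some $m$. Let $B'=\bigvee_{n\geq m}\Sph$, and let $a'\in\pi_0\Phi(B')$ be the projection of $a$. Then $a'$ maps to zero in $\pi_0u(B'\wedge Y_k)$. By (F3), it maps to zero in
\[\pi_0(B'\wedge Y_k)^{hV/H}=\pi_0\Phi_k(C(K/V)\wedge B')\]
for some open normal subgroup $V\geq H$. Put $B_k=C(K/V)\wedge B'$, and let $a_k$ be the image of $a'$. The unit $\Sph\to C(K/V)$ has a retraction over $V$. So if $a_k$ vanished on $U_k$, then $a'$ would vanish on $U_k\cap V$, and so would its component $e_{k,m}$. This is not the case.

Next we add up the classes $a_k$. Let $T^k$ be the tower whose $j$th term is the fiber of $\Phi_j(B_k)\to\Phi_{\min(j,k)}(B_k)$. Then $a_k$ lifts to $\pi_0\lim_jT^k_j$. Since $T^k_j=0$ for $k\geq j$, the map $\bigvee_kT^k\to\prod_kT^k$ is an equivalence of towers. With $B_\infty=\bigvee_kB_k$, we obtain a map
\[\textstyle\prod_k\lim_jT^k_j\simeq\lim_j\bigvee_kT^k_j\longrightarrow\lim_j\Phi_j(B_\infty)\simeq\Phi(B_\infty).\]
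It sends the family of lifts to a class $w\in\pi_0\Phi(B_\infty)$ whose projection to each $\pi_0\Phi(B_k)$ is $a_k$. But $B_\infty\wedge X$ is $1$-connective, so $w$ vanishes on some $U_k$. Then so does $a_k$, a contradiction.
\end{proof}

For product groups we can do without coefficients, and even without the requirement of transitivity. The obstruction lies in the structure of $\pi_0X^{hH}$ as a module over the abstract group ring $\Z[Q]$. It comes from the following completeness property.

\begin{Lem}\label{solve}
Let $\{Y_j\}$ be a tower of $Q$-spectra and let $M=\pi_0\lim_jY_j$. For $k\geq1$, let $s_k\in\Z[Q]$, and let $y_k\in M$ map to zero in $\pi_0Y_k$. Then there are $w_k\in M$ with
\[w_k=y_k+s_kw_{k+1}\qquad\text{for all }k\geq1.\]
\end{Lem}

\begin{proof}
We use the exact sequence
\[0\to{\lim}^1\pi_1Y_j\to M\to\lim\pi_0Y_j\to0.\]
The series $y_k+s_ky_{k+1}+s_ks_{k+1}y_{k+2}+\cdots$ has only finitely many nonzero terms in each $\pi_0Y_j$. These series solve the equations in $\lim\pi_0Y_j$. Lift their sums to $w'_k\in M$, so that
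\[t_k=y_k+s_kw'_{k+1}-w'_k\in{\lim}^1\pi_1Y_j.\]
The module ${\lim}^1\pi_1Y_j$ is a quotient of $\prod_j\pi_1Y_j$ by a submodule that contains all finitely supported sequences. So $t_k$ is represented by a sequence whose first $k$ entries are zero. With these representatives, $v_k=t_k+s_kt_{k+1}+s_ks_{k+1}t_{k+2}+\cdots$ is a finite sum in each coordinate, and $v_k=t_k+s_kv_{k+1}$. Take $w_k=w'_k+v_k$.
\end{proof}

\begin{Thm}\label{notdelta}
Let $H$ be second countable and not virtually finitary, and let $Q$ be any infinite profinite group. There is a discrete $(H\times Q)$-spectrum $X$ such that the $\Z[Q]$-module $\pi_0X^{hH}$ is not a quotient of $\pi_0Y$, for any delta-discrete or continuous $Q$-spectrum $Y$. In particular, $X^{hH}$ is not equivalent to such a $Y$.
\end{Thm}

\begin{proof}
Apply Lemma \ref{classes} to $(H,H)$, with a basis $\{U_k\}$ of $H$. Choose a strictly decreasing sequence $V_1\supset V_2\supset\cdots$ of open normal subgroups of $Q$, with intersection $V_\infty$. Define
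\[X=\bigvee_{k,n\geq1}E_{k,n}\wedge(Q/V_n)_+.\]
Projection to a summand, followed by restriction to $U_k$, gives $\Z[Q]$-linear maps
\[f_{k,n}\colon\pi_0X^{hH}\to\pi_0(E_{k,n}^{hU_k})\otimes\Z[Q/V_n],\]
where $Q$ acts on the second factor only. The identity cosets give an $H$-map $\bigvee_nE_{k,n}\to X$. Its composite with $\epsilon_k$ is a class $x_k\in\pi_0X^{hH}$ satisfying
\[f_{k,n}(x_k)=\bar e_{k,n}\otimes1,\qquad f_{k,n}(x_l)=0\quad(l\neq k),\]
where $\bar e_{k,n}\neq0$ is the restriction of $e_{k,n}$ to $U_k$.

Suppose that $\varphi\colon M=\pi_0Y\to\pi_0X^{hH}$ is a surjection of modules. By Lemma \ref{towers}, we may assume that $Y$ is the limit of a tower $\{Y_j\}$ of discrete $Q$-spectra. Choose $z_k\in M$ with $\varphi(z_k)=x_k$. Then choose $g_1,g_2,\ldots\in Q$ inductively so that
\begin{enumerate}
\item[(i)] $g_k$ lies in $V_k$ and fixes the image of $z_k$ in $\pi_0Y_k$; and
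\item[(ii)] the $2^k$ products $g_{i_1}\cdots g_{i_l}$, with $l\geq0$ and $i_1<\dots<i_l\leq k$, are distinct in $Q/V_\infty$.
\end{enumerate}
This is possible. Since $\pi_0Y_k$ is a discrete module, (i) describes an open subgroup, and this subgroup has infinite image in $Q/V_\infty$. Condition (ii) excludes only finitely many elements of that image.

Put $s_k=g_k-1$ and $r_k=s_1\cdots s_k$. By (i), Lemma \ref{solve} applies with $y_k=s_kz_k$. It yields elements $w_k\in M$ such that, for every $m$,
\[w_1=r_1z_1+\dots+r_mz_m+r_mw_{m+1}.\]
Given $k$ and $n$, take $m\geq\max(k,n)$. Then $g_m\in V_n$, so $r_m$ acts as zero on $\Z[Q/V_n]$. Hence
\[f_{k,n}(\varphi(w_1))=\bar e_{k,n}\otimes r_k.\]
By (ii), when $k$ is fixed and $n$ is large, the image of $r_k$ in $\Z[Q/V_n]$ has a coefficient equal to $\pm1$. So $f_{k,n}(\varphi(w_1))\neq0$ for such $n$. Thus $\varphi(w_1)$ does not vanish on any $U_k$. Since $X$ is $1$-connective, this contradicts (F3).
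\end{proof}

By Example \ref{badgroups}, the conclusion of Davis's theorem fails for
\[\textstyle\widehat{\Z}^\times=\bigl(\prod_{p\text{ odd}}\Z_p^\times\bigr)\times\Z_2^\times.\]
It also fails for $\prod_{\mathbb{N}}\Z/p$ and for $\prod_{\mathbb{N}}\Z_p$, each of which is isomorphic to its own square. Combining the results so far gives the following characterization.

\begin{Thm}\label{equivalent}
Let $G$ be a second countable profinite group and let $p$ be a prime. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is virtually finitary.
\item[(ii)] For every discrete $G$-spectrum $X$ and all closed subgroups $H\vartriangleleft K$ of $G$, the spectrum $X^{hH}$ has a model.
\item[(iii)] Whenever $G$ is a closed normal subgroup of a profinite group $K$ and $X\in\Spt_K$, the $K/G$-spectrum $X^{hG}$ is equivalent to a delta-discrete one.
\item[(iv)] For every discrete $(G\times\Z_p)$-spectrum $X$ and all closed subgroups $H\vartriangleleft K$ of $G\times\Z_p$, the $K/H$-spectrum $X^{hH}$ is equivalent to a delta-discrete one whose homotopy fixed points are $X^{hK}$.
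\end{enumerate}
\end{Thm}

\begin{proof}
Assume (i). Then (ii) follows from Corollary \ref{hereditarycor} and Theorem \ref{main}, and (iii) is Theorem \ref{underlying}. For (iv), it suffices to show that $G\times\Z_p$ is virtually finitary. Let $U$ be a finitary open subgroup of $G$ and let $q\colon U\times\Z_p\to\Z_p$ be the projection. Then $(-)^{h(U\times\Z_p)}$ is the composite of $q_*$ and $(-)^{h\Z_p}$. These functors preserve colimits, by Corollary \ref{hereditarycor} and Theorem \ref{primewise}.

Conversely, (ii) implies (i) by Theorem \ref{nomodel}, with $H=K=G$. Each of (iii) and (iv) implies (i) by Theorem \ref{notdelta}, with $Q=\Z_p$.
\end{proof}

\section{Iterated homotopy fixed points for an arbitrary profinite group}

Now let $K$ and $H$ be arbitrary. We will recover transitivity by using all sequences of Euler classes at once. Let $\Lambda$ be the set of sequences $\bU$ of open normal subgroups of $K$. Write $\bU\leq\bU'$ if $U'_i\subseteq U_i$ for all $i$; this makes $\Lambda$ a directed set. We now write $J_n(\bU)$ for $J_n$, and we let $R_n(\bU)$ be the cofiber of $J_n(\bU)\to\Sph$. These are towers in $n$, and they are covariant in $\bU$. Since $\colim_nE_n=0$, we have $\lim_n(J_n(\bU)\wedge Z)^{hK}=0$, and so
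\begin{equation}\label{descent}
Z^{hK}\simeq\lim_n\,(R_n(\bU)\wedge Z)^{hK}
\end{equation}
for every $Z\in\Sp_K$ and every $\bU$.

\begin{Lem}\label{efface}
If $F$ is effaceable, then $\colim_{\bU\in\Lambda}\lim_nF(R_n(\bU))=0$.
\end{Lem}

\begin{proof}
Let $L_m(\bU)$ be the cofiber of $\lim_nF(J_n(\bU))\to F(J_m(\bU))$. Then $L_0(\bU)=\lim_nF(R_n(\bU))$ and $\lim_mL_m(\bU)=0$. Also, there are fiber sequences
\[L_{m+1}(\bU)\to L_m(\bU)\to F\bigl(J_m(\bU)\wedge C(K/U_{m+1})\bigr),\]
natural in $\bU$.

Let $z_0\in\pi_*L_0(\bU)$. Suppose inductively that, after shrinking the first $m$ entries of $\bU$, we have lifted $z_0$ to $z_m\in\pi_*L_m(\bU)$. By effaceability, the image of $z_m$ in the third term above becomes zero after smashing the argument of $F$ with some $C(K/W)$. It therefore becomes zero when $U_{m+1}$ is replaced by $U_{m+1}\cap W$, a change that does not affect $J_m(\bU)$. After this replacement, $z_m$ lifts to a class $z_{m+1}\in\pi_*L_{m+1}(\bU)$.

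Each entry is changed only once, so the process defines a sequence $\bU'\geq\bU$. The images of the $z_m$ form an element of $\lim_m\pi_*L_m(\bU')$. This group is a quotient of $\pi_*\lim_mL_m(\bU')=0$. So $z_0$ maps to zero in $\pi_*L_0(\bU')$.
\end{proof}

\begin{Lem}\label{error}
Let $A\in\Sp_Q$ and $Z\in\Sp_K$. For $B\in\Sp_K$, let $P(B)$ be the cofiber of $\pi(A,B\wedge Z)$. Then the functor $F(B)=P(B)^{hQ}$ is effaceable.
\end{Lem}

\begin{proof}
Let $z\in\pi_*F(B)$. By Lemma \ref{projection}(iii), $\colim_UP(C(K/U)\wedge B)=0$. So $z$ maps to zero in $\pi_*uP(C(K/U)\wedge B)$ for some $U$. By (F3), there is an open normal subgroup $V\geq H$ such that $z$ maps to zero in
\[\pi_*P(C(K/U)\wedge B)^{hV/H}\cong\pi_*F\bigl(C(K/V)\wedge C(K/U)\wedge B\bigr).\]
The isomorphism comes from (F2) and Lemma \ref{projection}(i). Since the unit of $C(K/(U\cap V))$ factors through $C(K/V)\wedge C(K/U)$, the class $z$ maps to zero in $\pi_*F(C(K/(U\cap V))\wedge B)$.
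\end{proof}

\begin{Thm}\label{general}
Let $H$ be any closed normal subgroup of any profinite group $K$, and let $X$ be a discrete, delta-discrete, or continuous $K$-spectrum. There is a directed system $\{Y_\lambda\}$ of continuous $Q$-spectra, functorial in $X$, with an equivalence
\[\colim_\lambda\,(A\wedge Y_\lambda)^{hQ}\xrightarrow{\ \simeq\ }(A\wedge X)^{hK}\]
that is natural in $A\in\Sp_Q$. In particular, $\colim_\lambda Y_\lambda\simeq X^{hH}$ as $Q$-spectra, and $\colim_\lambda(Y_\lambda)^{hL/H}\simeq X^{hL}$ for every closed $L$ with $H\leq L\leq K$. Moreover, $(Y_\lambda)^{hQ}\simeq X^{hK}$ for each $\lambda$.
\end{Thm}

\begin{proof}
First let $X$ be discrete. For $\bU\in\Lambda$, let $Y(\bU,X)$ be the continuous $Q$-spectrum given by the tower $\{q_*(R_n(\bU)\wedge X)\}_n$. The projection maps and \eqref{descent} give a cofiber sequence
\begin{equation}\label{comparison}
(A\wedge Y(\bU,X))^{hQ}\to(A\wedge X)^{hK}\to D(\bU,X),
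\end{equation}
where $D(\bU,X)=\lim_nF(R_n(\bU))$ and $F$ is the functor of Lemma \ref{error} for $Z=X$. By Lemma \ref{efface}, $\colim_{\bU}D(\bU,X)=0$. This gives the asserted equivalence, with indexing set $\Lambda$. If $A=\Sph$, then $F=0$, which gives the last assertion.

In general, Lemma \ref{towers} lets us assume that $X$ is given by a tower $\{X_j\}_{j\geq0}$. We index the system by the directed set of sequences $\lambda=(\bU^0,\bU^1,\dots)$ in $\Lambda$. Let $\bV^j$ be the termwise intersection of $\bU^j$ and $\bU^{j+1}$. There is a zigzag of towers
\[Y(\bU^0,X_0)\to Y(\bV^0,X_0)\leftarrow Y(\bU^1,X_1)\to Y(\bV^1,X_1)\leftarrow\cdots.\]
Define the $n$th stage of $Y_\lambda$ to be the limit of the $n$th stages of the first $2n+1$ terms. This is a finite limit, so it commutes with $(A\wedge-)^{hQ}$. Hence $(A\wedge Y_\lambda)^{hQ}$ is the limit of the infinite zigzag obtained by applying $(A\wedge-)^{hQ}$ to each term.

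By \eqref{comparison}, this limit maps to $\lim_j(A\wedge X_j)^{hK}=(A\wedge X)^{hK}$, and the cofiber is the fiber of a map
\[\textstyle\prod_jD(\bU^j,X_j)\to\prod_jD(\bV^j,X_j).\]
A homotopy class in either product is a sequence of classes, one in each factor. By Lemma \ref{efface}, the $j$th class can be killed by enlarging $\bU^j$ in $\Lambda$, and these choices can be made independently. So both products have zero colimit over $\lambda$, which gives the equivalence. When $A=\Sph$, both products are already zero. The remaining statements follow by taking $A=C(K/L)$.
\end{proof}

Since the construction is functorial in $X$, it can be applied to each member of a directed system of continuous $K$-spectra. The result is a directed system of continuous $Q$-spectra. Thus, for every profinite group, such systems are closed under homotopy fixed points for closed normal subgroups, and these homotopy fixed points are transitive.

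\begin{thebibliography}{99}

\bibitem{atiyah}
M.~F. Atiyah.
\newblock Characters and cohomology of finite groups.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 9:23--64, 1961.

\bibitem{joint}
M.~Behrens and D.~G. Davis.
\newblock The homotopy fixed point spectra of profinite Galois extensions.
\newblock {\em Trans. Amer. Math. Soc.}, 362(9):4983--5042, 2010.

\bibitem{chase}
S.~U. Chase.
\newblock Direct products of modules.
\newblock {\em Trans. Amer. Math. Soc.}, 97(3):457--473, 1960.

\bibitem{CM}
D.~Clausen and A.~Mathew.
\newblock Hyperdescent and \'etale $K$-theory.
\newblock {\em Invent. Math.}, 225(3):981--1076, 2021.

\bibitem{cts}
D.~G. Davis.
\newblock Homotopy fixed points for $L_{K(n)}(E_n\wedge X)$ using the continuous action.
\newblock {\em J. Pure Appl. Algebra}, 206(3):322--354, 2006.

\bibitem{iterated}
D.~G. Davis.
\newblock Iterated homotopy fixed points for the Lubin--Tate spectrum (with an appendix by D.~G. Davis and B.~Wieland).
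\newblock {\em Topology Appl.}, 156(17):2881--2898, 2009.

\bibitem{delta}
D.~G. Davis.
\newblock Delta-discrete $G$-spectra and iterated homotopy fixed points.
\newblock {\em Algebr. Geom. Topol.}, 11(5):2775--2814, 2011.
\newblock Statement numbers refer to arXiv:1006.2762 (June 2010).

\bibitem{DQ}
D.~G. Davis and G.~Quick.
\newblock Profinite and discrete $G$-spectra and iterated homotopy fixed points.
\newblock {\em Algebr. Geom. Topol.}, 16(4):2257--2303, 2016.

\bibitem{DHI}
D.~Dugger, S.~Hollander, and D.~C. Isaksen.
\newblock Hypercovers and simplicial presheaves.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136(1):9--51, 2004.

\bibitem{fausk}
H.~Fausk.
\newblock Equivariant homotopy theory for pro-spectra.
\newblock {\em Geom. Topol.}, 12(1):103--176, 2008.

\bibitem{fuhrmann}
Y.~Fuhrmann.
\newblock Profinite Borel completeness and smooth Artin motives.
\newblock Preprint, arXiv:2606.25943, 2026.

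\bibitem{HA}
J.~Lurie.
\newblock {\em Higher algebra}.
\newblock Version of September 2017.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem{MV}
F.~Morel and V.~Voevodsky.
\newblock $\mathbf{A}^1$-homotopy theory of schemes.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 90:45--143, 1999.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer-Verlag, Berlin, second edition, 2008.

\end{thebibliography}

\end{document}
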